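# Diagonal graphs beyond pawful and reducive graphs, and the threshold for rational diagonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu proved that pawful graphs and the icosahedral graph have diagonal magnitude homology. Misawa, Nishimura, Saito and Tanaka extended this to reducive graphs. We prove diagonality for a strictly larger class. This class contains the random graph $G(n,p)$ with high probability down to $p=n^{-2/5+o(1)}$, whereas the earlier criteria stop at $n^{-1/3+o(1)}$. For rational coefficients we also prove a spectral criterion. With it we find the exact threshold, $np^2=\frac54\log n+\frac34\log\log n$, and the limit law in the critical window.

## 1. Introduction

Graphs are finite and simple. The graph $G=(V,E)$ is assumed connected unless it is random. We write $d$ for its metric, $N(x)$ for the set of neighbours of $x$, and
$$N[S]=\{u:d(S,u)\le1\},\qquad C(x,y)=N[x]\cap N[y].$$

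The magnitude chain group $\mathrm{MC}_{k,\ell}(G)$ is the free abelian group on the tuples $(x_0,\dots,x_k)$ with $x_{i-1}\ne x_i$ and total length $\sum d(x_{i-1},x_i)=\ell$. The differential is the alternating sum of those deletions of interior entries that preserve the length. Its homology is the magnitude homology $\mathrm{MH}_{k,\ell}(G)$ of Hepworth and Willerton [HW].

The graph $G$ is *diagonal* if $\mathrm{MH}_{k,\ell}(G)=0$ for all $k\neq\ell$. We call it *rationally diagonal* if $\mathrm{MH}_{k,\ell}(G)\otimes\mathbb Q=0$ for all $k\ne\ell$. In either case the magnitude of $G$ determines the ranks of all these groups.

### Previous results

A graph of diameter at most two is *pawful* if any two adjacent vertices have a common neighbour with each vertex at distance two from both. Gu [Gu] proved that pawful graphs and the icosahedral graph are diagonal. Tajima and Yoshinaga [TY1] found further examples of diameter two, and Bottinelli and Kaiser [BK] treated median graphs.

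To my knowledge, the broadest criterion so far is due to Misawa, Nishimura, Saito and Tanaka [MNST]: *reducive* graphs, defined in §3, are diagonal. They include all weakly modular graphs (hence pawful and median graphs), the icosahedral graph, and the basis graphs of even $\Delta$-matroids and $q$-matroids.

For the random graph $G(n,p)$, "whp" means with probability tending to one. Asao, Hiraoka and Kanazawa [AHK] showed that $G(n,p)$ is whp non-diagonal if $np\to\infty$ and $p=o(n^{-3/4})$. They also showed that it is whp diagonal if $p\ge((3+\varepsilon)\log n/n)^{1/3}$, a range in which it is pawful. They left the intermediate range open, noting that even the existence of a threshold was unknown.

### New results

**Definition.** Let $\mathcal F$ be a family of nonempty subsets of $V$. A *splitting* of $S\in\mathcal F$ consists of a finite graph $\Gamma$, a vertex $c\in V$, and the following labels:

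- for each node $i$ of $\Gamma$, a proper subset $S_i\subsetneq S$ belonging to $\mathcal F$, such that $\bigcup_i S_i=S$;
- for each edge $e=ij$ of $\Gamma$, a set $B_e\in\mathcal F$ with $c\in B_e\subseteq N[S_i]\cap N[S_j]$.

Let $\Gamma(u,t)$ be the subgraph formed by the nodes with $d(S_i,u)\le t$ and the edges with $d(B_e,u)\le t-1$. We require, for every $u\in V$:

- **(S1)** $\Gamma(u,t)$ is connected or empty for all $t\ge2$;
- **(S2)** $\Gamma(u,t)$ has no cycle when $3\le t\le d(c,u)$.

We call $G$ *splittable* if there is a family $\mathcal F$, containing every $N[x]$, in which each member with at least two elements has a splitting.

**Theorem A.** *Every splittable graph is diagonal. The class of splittable graphs strictly contains the class of reducive graphs.*

For reducive graphs one can always take $\Gamma$ to be a single edge. Allowing cycles in $\Gamma$ replaces Gu's common-neighbour condition by a connectivity condition, as follows.

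**Corollary B.** *Let $G$ have diameter at most two, and let $H$ be any graph on $V$. For $u\in V$, let $H_u$ be the spanning subgraph of $H$ formed by the edges $ss'$ with $N[s]\cap N[s']\cap N[u]\neq\emptyset$. Suppose that $C(x,y)$ induces a connected subgraph of every $H_u$ whenever $x=y$ or $xy\in E(H)$. Then $G$ is splittable, hence diagonal.*

Gu's theorem on pawful graphs is the special case in which $H=G$ and $H_u=H$ for all $u$.

To state the second criterion, call $(x_0,\dots,x_\ell)$ a *lazy walk* of length $\ell$ if $d(x_{i-1},x_i)\le1$ for all $i$. A *flip* turns one lazy walk into another by changing one interior entry. Call $G$ *flip-connected* if any two lazy walks with the same length and endpoints are related by a sequence of flips.

For random variables $X,Y$ with finitely many values, the *maximal correlation* $\rho(X,Y)$ is the $L^2$ operator norm of $g\mapsto\mathbb E[g\mid Y]$ on mean-zero functions of $X$. Equivalently, it is the second singular value of the matrix $\mathbb P(x,y)/\sqrt{\mathbb P(x)\mathbb P(y)}$.

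**Theorem C.** *Let $G$ be flip-connected. Choose weights $w_t(x,y)>0$ for all $t\ge1$ and $d(x,y)\le1$. For $t\ge1$ and $d(a,b)\le3$, sample a lazy walk $(a,X,Y,b)$ with probability proportional to*
$$w_t(a,X)\,w_{t+1}(X,Y)\,w_{t+2}(Y,b).$$
*If $\rho(X,Y)\le\frac12$ for all such $t,a,b$, then $G$ is rationally diagonal.*

**Theorem D.** *Assume $np\to\infty$.*

1. *If $n^2p^5\ge160\log n$, then whp $G(n,p)$ is splittable, hence diagonal. If also $np^3\to0$, then whp it is not reducive.*
2. *Write $np^2=\frac54\log n+\frac34\log\log n+\theta_n$, and suppose $\theta_n\to\theta\in[-\infty,\infty]$. Then*
$$\mathbb P\big(G(n,p)\text{ is rationally diagonal}\big)\longrightarrow\exp\Big(-\tfrac{5\sqrt5}{16}\,e^{-2\theta}\Big).$$

Both parts concern all bidegrees simultaneously. Part 2 settles the problem of [AHK] for rational coefficients. For integer coefficients, Theorem D improves their exponents $3/4$ and $1/3$ to $1/2$ and $2/5$. I do not determine whether off-diagonal torsion occurs in the remaining range.

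## 2. An algebraic reduction

Fix a field $\mathbb K$. Let $E_{xy}$ denote the matrix units, and put
$$R=\operatorname{span}\{E_{xy}q^t: d(x,y)\le t\}\subseteq \mathrm{Mat}_V(\mathbb K[q]).$$
This is an algebra graded by $t$. Its degree-zero part is $R_0=\mathbb K^V$, and we write $R_+$ for its positive part. It is the graded form of the tiled order considered in [CX], and an algebraic counterpart of the causal poset of [TY2].

The quotient $A=R/qR$ is the *distance algebra* of $G$. Its normalized bar complex is the magnitude complex, so
$$\mathrm{MH}_{k,\ell}(G;\mathbb K)\cong\operatorname{Tor}^A_k(A_0,A_0)_\ell$$
by [AI, Theorem 6.2]. For a graded right $R$-module $M$, put
$$\tau_i(M)=\sup\{j:\operatorname{Tor}^R_i(M,R_0)_j\ne0\},\qquad \sup\emptyset=-\infty .$$

**Lemma 1.** *If $\tau_k(R_0)\le k$ for all $k$, then $\mathrm{MH}_{k,\ell}(G)\otimes\mathbb K=0$ for $k\ne\ell$.*

*Proof.* The central element $q$ acts injectively on $R$ and on $R_+$. Reducing a projective resolution of $R_+$ modulo $q$ therefore gives a projective resolution of $R_+/qR_+$ over $A$. Hence
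$$\operatorname{Tor}^A_i(R_+/qR_+,A_0)\cong\operatorname{Tor}^R_i(R_+,R_0)\cong\operatorname{Tor}^R_{i+1}(R_0,R_0).$$

The module $R_+/qR_+$ has a basis consisting of the elements $E_{xy}q^{d(x,y)}$ with $x\ne y$, and the elements $E_{xx}q$. The latter lie in the lowest degree, so the former span a submodule. This submodule maps isomorphically onto $A_+$ under the projection $R_+/qR_+\to A_+$. Thus $A_+$ is a direct summand of $R_+/qR_+$.

It follows that $\operatorname{Tor}^A_{i+1}(A_0,A_0)\cong\operatorname{Tor}_i^A(A_+,A_0)$ is a graded summand of $\operatorname{Tor}^R_{i+1}(R_0,R_0)$. So $\mathrm{MH}_{k,\ell}(G;\mathbb K)=0$ for $\ell>k$. For $\ell<k$ there are no chains. The universal coefficient theorem finishes the proof. ∎

## 3. Splittable graphs

### Splittable graphs are diagonal

The argument is an induction over a family of modules, in the spirit of Koszul filtrations [CTV]. Its main feature is that the complexes used need not be exact, because the induction itself controls their homology in low degrees.

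For nonempty $S\subseteq V$, define a graded right $R$-module of row vectors by
$$U_S=\operatorname{span}\{\mathbf e_uq^t:d(S,u)\le t\}\subseteq\mathbb K[q]^V.$$
The module $U_{\{x\}}\cong E_{xx}R$ is projective, every $U_S$ is generated in degree zero, and
$$R_+\cong\bigoplus_{x\in V}qU_{N[x]}.\tag{1}$$

Let $\mathcal F$ be a family showing that $G$ is splittable. We prove by induction on $k$ that
$$\tau_k(U_S)\le k\quad\text{for all }S\in\mathcal F.\tag{2}$$
The case $k=0$ is clear. Let $k\geq 1$ and assume (2) for all smaller indices. By (1), $\tau_i(R_0)\le i$ for $i\le k$. The degree filtration of a finite-dimensional graded module has factors that are sums of shifted summands of $R_0$. Consequently, if such a module $M$ is concentrated in degrees at most $m$, then
$$\tau_i(M)\le i+m\qquad(i\le k).\tag{3}$$

We now use a second induction, on $|S|$. Singletons give projective modules. If $|S|\ge2$, take a splitting of $S$ and orient $\Gamma$. For $e=ij$ we have $qU_{B_e}\subseteq U_{S_i}\cap U_{S_j}$. Signed inclusions and summation therefore give a complex
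$$M_1=\bigoplus_e qU_{B_e}\ \xrightarrow{\ \partial\ }\ M_0=\bigoplus_iU_{S_i}\ \xrightarrow{\ \epsilon\ }\ U_S,$$
with $\epsilon$ surjective. Its component at the monomial $\mathbf e_uq^t$ is the augmented chain complex of $\Gamma(u,t)$, or zero if that graph is empty.

Put $D=\ker\epsilon/\operatorname{im}\partial$. By (S1), $D$ is concentrated in degrees at most one. So (3) gives $\tau_{k-1}(D)\le k$.

Put $L=\ker\partial$, and let $Z_1(\Gamma)$ be the cycle space of $\Gamma$ over $\mathbb K$. Since $c$ lies in every $B_e$, the module $L$ contains
$$L'=Z_1(\Gamma)\otimes_{\mathbb K} qU_{\{c\}},$$
which is projective and generated in degree one. If $t>d(c,u)$, then $L$ and $L'$ both have component $Z_1(\Gamma)$ at $\mathbf e_uq^t$. If $3\le t\le d(c,u)$, the component of $L$ is zero by (S2). Thus $L/L'$ is concentrated in degrees at most two, and (3) gives $\tau_{k-2}(L)\le k$.

The long exact sequences of Tor now yield, in turn,
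$$\begin{aligned}
\tau_{k-1}(\operatorname{im}\partial)&\le\max\{\tau_{k-1}(M_1),\tau_{k-2}(L)\}\le k,\\
\tau_{k-1}(\ker\epsilon)&\le\max\{\tau_{k-1}(\operatorname{im}\partial),\tau_{k-1}(D)\}\le k,\\
\tau_k(U_S)&\le\max\{\tau_k(M_0),\tau_{k-1}(\ker\epsilon)\}\le k.
\end{aligned}$$
The bound for $M_1$ uses the induction on $k$, and the bound for $M_0$ uses the induction on $|S|$. This proves (2).

By (1) and Lemma 1, each off-diagonal group vanishes after tensoring with any field. These groups are finitely generated, so they are zero. ∎

### Reducive graphs are splittable

We recall the definition from [MNST]. For $S\subseteq N(u)$, let
$$T_u(S)=\{z:d(u,z)=1+d(s,z)\text{ for some }s\in S\}.$$
The graph is *reducive* if there are families $\mathcal R_u$ of subsets of $N(u)$, with $N(u)\in\mathcal R_u$, that have the following property. For each nonempty $S\in\mathcal R_u$ there are $w\in S$ and $Q\in\mathcal R_w$ such that $S\setminus\{w\}\in\mathcal R_u$ and
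$$V=\big(T_u(\{w\})\setminus T_u(S\setminus\{w\})\big)\sqcup T_w(Q).\tag{4}$$

Let $\mathcal F$ consist of the singletons and the sets $\{u\}\cup S$ with $S\in\mathcal R_u$. Given $u,S,w,Q$ as above, put
$$S_1=\{u\}\cup (S\setminus\{w\}),\qquad S_2=\{w\},\qquad B=\{w\}\cup Q.$$
The first part of the partition (4) is $\{z:d(w,z)<d(S_1,z)\}$. On it, $d(B,z)=d(w,z)=d(S_1,z)-1$. On the second part, $d(B,z)=d(w,z)-1$ and $d(S_1,z)\le d(w,z)$. Hence
$$d(B,z)+1=\max\{d(S_1,z),d(S_2,z)\}\quad\text{for all }z.\tag{5}$$
So a single edge labelled $B$, with ends labelled $S_1,S_2$ and with $c=w$, is a splitting of $\{u\}\cup S$. Thus $G$ is splittable.

This proves Theorem A except for strictness, which follows from Theorem D(1). For that we will use the following observation.

**Lemma 2.** *A reducive graph of diameter one or two has an edge $uw$ with $N[C(u,w)]=V$.*

*Proof.* Removing elements from $N(u)$ one at a time, we reach a singleton $S=\{w\}\in\mathcal R_u$. For this $S$ we have $S_1=\{u\}$, so (5) gives $B=C(u,w)$ and $d(B,z)\le1$ for all $z$. ∎

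### Proof of Corollary B

Let $\mathcal F$ consist of the singletons and the sets $C(x,y)$ with $x=y$ or $xy\in E(H)$. To split $C(x,y)$, let $\Gamma$ be the subgraph of $H$ that it induces. Put $S_s=\{s\}$, $B_{ss'}=C(s,s')$ and $c=x$.

Then $\Gamma(u,2)$ is the subgraph of $H_u$ induced by $C(x,y)$, and $\Gamma(u,t)=\Gamma$ for $t\ge3$. This gives (S1). Condition (S2) is vacuous. ∎

## 4. Proof of Theorem C

We use a form of Garland's method [Ga]. The use of angles between subspaces follows Dymara–Januszkiewicz [DJ], Kassabov [Ka] and Grinbaum-Reizes–Oppenheim [GO]. Step 1 is a version of Oppenheim's trickling-down argument. The critical constant $1/2$ for path complexes appears in [LLO]. The proof below is self-contained.

Take $\mathbb K=\mathbb R$. Fix $a,b$ and $\ell\ge\max\{1,d(a,b)\}$. Sample a lazy walk $a=X_0,\dots,X_\ell=b$ with probability proportional to $\prod_t w_t(X_{t-1},X_t)$. This is a Markov chain. For $I\subseteq\Omega=\{1,\dots,\ell-1\}$, let $F_I\subseteq L^2$ be the space of functions of $(X_i)_{i\in I}$.

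The normalized bar complex computing $\operatorname{Tor}^R_*(R_0,R_0)$ has $k$-th term $R_+^{\otimes k}$, with tensor products over $R_0$. Its part of degree $\ell$ with endpoints $a,b$ has as a basis the sequences
$$(a,0)=(x_0,t_0),\dots,(x_k,t_k)=(b,\ell),\qquad t_{i-1}<t_i,\quad d(x_{i-1},x_i)\le t_i-t_{i-1}.$$
The differential is the alternating sum of the deletions of interior terms. For fixed times $t_i$, these sequences are exactly the possible values of $(X_{t_0},\dots,X_{t_k})$. The dual complex therefore has $k$-th term
$$\bigoplus_{|I|=k-1}F_I,\tag{6}$$
and its differential consists of the inclusions $F_I\subseteq F_{I\cup\{i\}}$ with simplicial signs. By Lemma 1, it suffices to show that (6) is exact for $k<\ell$.

**Step 1.** *For $0\le h<i<j<m\le\ell$, conditionally on any values of $X_h$ and $X_m$,*
$$\rho(X_i,X_j)^2\le\frac{(i-h)(m-j)}{(j-h)(m-i)}.\tag{7}$$

We induct on $m-h$. The case $m-h=3$ is the hypothesis. Suppose $m-h\ge4$, and shift indices so that $h=0$. Maximal correlation is submultiplicative along a Markov chain, and the right side of (7) telescopes. So it suffices to treat consecutive times.

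For $1\le i\le m-3$, put $(X,Y,Z)=(X_i,X_{i+1},X_{i+2})$, $\rho=\rho(X,Y)$ and $\sigma=\rho(Y,Z)$. By induction, $\rho(X,Y)\le\alpha$ conditionally on $Z$, and $\rho(Y,Z)\le\beta$ conditionally on $X$, where
$$\alpha^2=\frac{i}{2(i+1)},\qquad\beta^2=\frac{m-i-2}{2(m-i-1)}.$$
Also $\rho,\sigma<1$. Indeed, a function of $X$ that equals a function of $Y$ is invariant under all flips, hence constant, and likewise for $Y,Z$.

If $\rho>0$, choose mean-zero unit vectors $g=g(X)$ and $f=f(Y)$ with $\mathbb E[g\mid Y]=\rho f$. The Markov property gives $\mathbb E[g\mid Y,Z]=\rho f$, so
$$\operatorname{Var}(\rho f\mid Z)\le\alpha^2\operatorname{Var}(g\mid Z).$$
Put $s=\|\mathbb E[f\mid Z]\|^2\le\sigma^2$. Taking expectations gives $\rho^2(1-s)\le\alpha^2(1-\rho^2s)$. Since $\alpha\le1$, this implies
$$\rho^2(1-\sigma^2)\le\alpha^2(1-\rho^2\sigma^2),$$
which also holds if $\rho=0$. The symmetric inequality, with $X$ and $Z$ exchanged, rearranges to
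$$(1-\beta^2)(1-\rho^2\sigma^2)\le1-\sigma^2.$$
Combine the two and cancel $1-\rho^2\sigma^2>0$. This gives the first bound below, and the second follows by symmetry:
$$\rho^2\le\frac{\alpha^2}{1-\beta^2}=\frac{i(m-i-1)}{(i+1)(m-i)},\qquad
\sigma^2\le\frac{\beta^2}{1-\alpha^2}=\frac{(i+1)(m-i-2)}{(i+2)(m-i-1)}.$$
These are all the required cases of (7).

**Step 2.** *Let $I=\{i_1<\dots<i_r\}$, and suppose $\sum_s v_s=0$ with $v_s\in F_{I\setminus \{i_s\}}$. Then*
$$v_s=\sum_{s'\ne s}\psi_{ss'}\quad\text{for some }\ \psi_{ss'}=-\psi_{s's}\in F_{I\setminus\{i_s,i_{s'}\}}.\tag{8}$$

Tuples of the form (8) sum to zero. After subtracting an orthogonal projection, we may assume that $(v_s)$ is orthogonal to all of them, and we must show that it vanishes.

Orthogonality says that $v_s$ and $v_{s'}$ have the same conditional expectation given the variables indexed by $I\setminus\{i_s,i_{s'}\}$. Hence $\langle v_s,v_{s'}\rangle$ is at least the expected conditional covariance. Under this conditioning, $v_s$ is a function of $X_{i_{s'}}$ and $v_{s'}$ is a function of $X_{i_s}$. They are conditionally independent if $|s-s'|\ge2$.

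Put $i_0=0$, $i_{r+1}=\ell$, $\gamma_s=i_{s+1}-i_s$ and $\kappa_s=1/\gamma_{s-1}+1/\gamma_s$. For $s'=s+1$, (7) bounds the conditional correlation by $1/(\gamma_s\sqrt{\kappa_s\kappa_{s+1}})$. Set $y_s=\|v_s\|/\sqrt{\kappa_s}$ and $y_0=y_{r+1}=0$. By Cauchy–Schwarz,
$$0=\Big\|\sum_s v_s\Big\|^2\ge\sum_{s=1}^r\kappa_sy_s^2-2\sum_{s=1}^{r-1}\frac{y_sy_{s+1}}{\gamma_s}=\sum_{s=0}^r\frac{(y_{s+1}-y_s)^2}{\gamma_s}.$$
So every $v_s$ is zero.

**Step 3.** Let $F^J$ be the orthogonal complement of $\sum_{J'\subsetneq J}F_{J'}$ in $F_J$. Then $F_I=\sum_{J\subseteq I}F^J$. We show by induction on $|I|$ that this sum is direct.

Suppose $\sum_{J\subseteq I}f_J=0$ with $f_J\in F^J$. Orthogonality gives $f_I=0$. Assign each $J\subsetneq I$ to one index $i_s\notin J$, and let $v_s$ be the sum of the $f_J$ assigned to $i_s$. Write the $v_s$ as in (8).

By induction, elements of $F_{I'}$ have well-defined $J$-components for every $I'\subsetneq I$, and these are compatible with inclusions. (The component is zero if $J\not\subseteq I'$.) Antisymmetry gives
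$$f_J=\sum_s(v_s)_J=\sum_{s\ne s'}(\psi_{ss'})_J=0.$$

Thus (6) is the direct sum, over $J\subseteq\Omega$, of $F^J$ tensored with a shifted augmented cochain complex of the simplex on $\Omega\setminus J$. This summand is exact unless $J=\Omega$, and in that case it lies in degree $k=\ell$. ∎

## 5. Proof of Theorem D(1)

From now on $G=G(n,p)$, $\mu=np^2$, and $n$ is large. By passing to subsequences, we may treat different ranges of $p$ separately.

If $p\ge n^{-1/4}$, then whp any three vertices have a common neighbour, since $n^3(1-p^3)^{n-3}\to0$. Corollary B then proves both parts of Theorem D. So **we assume $p\le n^{-1/4}$ in §§5–6.**

Suppose $n^2p^5\ge160\log n$, so that $\mu\ge n^{1/5}$. By Chernoff's bound, whp all degrees lie in $[0.9np,2np]$ and any two vertices have between $\mu/2$ and $2\mu$ common neighbours. In particular the diameter is two.

If $np^3\to0$, then $|N[C(u,w)]|\le(2\mu+2)(2np+1)=o(n)$ for every edge $uw$. By Lemma 2, $G$ is not reducive.

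We now verify the hypothesis of Corollary B with $H$ the complete graph. The set $N[x]$ is the union of the sets $C(x,y)$ with $y\in N(x)$, and these all contain $x$. So it suffices to treat $x\ne y$.

Fix $x\ne y$ and $u$. If $u\in N[x]\cup N[y]$, then $C(x,y)$ is a clique of $H_u$. Otherwise, condition on the edges at $x,y,u$, and assume that they satisfy the bounds above. Put
$$S=N(x)\cap N(y),\qquad W=N(u)\setminus S.$$
Then $|W|\ge np/2$, and no edge between $S$ and $W$ has been exposed.

Partition $S$ into two parts, the smaller of size $j\ge1$. Then $j\le\mu$, and the larger part has size at least $\mu/4$. We use the inequality $1-(1-p)^h\ge\frac12\min\{hp,1\}$. It shows that each vertex of $W$, independently, has neighbours in both parts with probability at least
$$\tfrac{j}{16}\min\{p,1/\mu\}\min\{\mu p,1\}.$$
Any such vertex gives an edge of $H_u$ between the parts. So the probability that there is no such edge is at most $e^{-jm/32}$, where $m=n^2p^5$ if $\mu p\le1$ and $m=1/p$ otherwise. In both cases $m\ge160\log n$. Therefore $S$ is disconnected in $H_u$ with probability at most $\sum_{j\ge1}n^jn^{-5j}=O(n^{-4})$.

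If $x,y$ are not adjacent, then $C(x,y)=S$. If they are adjacent, we must also join $x$ and $y$ to $S$. The vertex $x$ has an $H_u$-neighbour in $S$ if $N(x)\cap N(u)$ meets $S$ or sends an edge to $S$. This fails with probability at most $e^{-p\mu^2/4}\le n^{-40}$, and the same holds for $y$.

A union bound over $x,y,u$ completes the proof of Theorem D(1), and hence of Theorem A. ∎

## 6. Proof of Theorem D(2)

In this section a *path* $(a,x,y,b)$ has four distinct vertices and is identified with its reversal. Its *marked pairs* are $\{a,y\}$ and $\{x,b\}$. Call it *rigid* if $C(a,y)=\{x\}$ and $C(x,b)=\{y\}$. A rigid path is induced.

We will use the following observation repeatedly. Fix a bounded set of vertices and $s$ distinct pairs in it. Each outside vertex is adjacent to both members of at least one of these pairs with probability
$$\pi=sp^2+O(p^3).\tag{9}$$
These events are independent of one another and of the edges inside the set.

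### 6.1 Rigid paths are obstructions

**Lemma 3.** *In any graph $G$, let $(a,x,y,b)$ be a rigid path, and suppose some $x'\in N(a)\setminus\{x\}$ has $d(x',b)\le2$. Then $\mathrm{MH}_{2,3}(G)\otimes\mathbb Q\ne0$.*

*Proof.* Let $\varphi:\mathrm{MC}_{2,3}\to\mathbb Z$ be the sum of the coefficients of $(a,x,b)$ and $(a,y,b)$. By rigidity, the only generator whose boundary involves either tuple is $(a,x,y,b)$, and its boundary is their difference. So $\varphi$ vanishes on boundaries.

If $d(a,b)=2$, then $(a,x,b)$ is a cycle. If $d(a,b)=3$, then $(a,x,b)-(a,x',b)$ is a cycle. In both cases $\varphi$ takes the value $1$ on the cycle. ∎

### 6.2 They are the only obstructions

**Proposition 4.** *If $\mu\ge1.2\log n$, then whp $G$ is rationally diagonal if and only if it has no rigid path.*

*Proof.* We will apply Theorem C. As in [HKP], vertices of low degree in the relevant bipartite graphs are treated separately.

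**Typical properties.** Put $\delta=10^{-4}$. Call a pair of distinct vertices *poor* if it has fewer than $\delta\mu$ common neighbours. Call a path *thin* if both its marked pairs are poor.

Consider a fixed graph with $v$ vertices, $e$ edges and $s\ge1$ specified pairs. If all these pairs are poor in a given copy, then fewer than $s\delta\mu$ of the events in (9) occur. Their expected number is $(1+o(1))s\mu$. Since $\delta(1+\log(1/\delta))<0.002$, Chernoff's bound shows that this has probability at most $\exp(-0.99s\mu)$. The expected number of copies with all specified pairs poor is therefore at most
$$n^vp^e\exp(-0.99s\mu)\le n^{v-e/2}\exp(-0.985s\mu)\le n^{v-e/2-1.18s}.\tag{10}$$

We claim that whp the following hold.

- **(P1)** All degrees lie in $[np/2,2np]$.
- **(P2)** Each vertex lies in at most five poor pairs.
- **(P3)** No connected subgraph on three vertices contains two poor pairs.
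- **(P4)** Thin paths are induced and pairwise vertex-disjoint.
- **(P5)** For all $a,b$, the adjacency matrix of the subgraph induced by $W_{ab}=(N(a)\cup N(b))\setminus\{a,b\}$ is within $O(\sqrt\mu)$, in operator norm, of a matrix of rank one.

Property (P1) follows from Chernoff's bound. For (P2) and (P3), apply (10) with $(v,e,s)=(7,0,6)$ and $(3,2,2)$.

For (P4), the triple $(4,4,2)$ excludes non-induced thin paths, and hence also distinct thin paths on the same vertex set. Any other union of two distinct intersecting thin paths has $e\ge v-1$, and either $s=3$, $v\le6$ or $s=4$, $v\le7$. In both cases the exponent in (10) is negative.

For (P5) we use [LR, Theorem 5.2]. It states that for $r,c_0>0$ there is a constant $K$ with the following property. Let $\mathbf A$ be the adjacency matrix of a random graph on $m$ vertices with independent edges of probability at most $\Delta/m$, where $\Delta\ge c_0\log m$. Then $\|\mathbf A-\mathbb E\mathbf A\|\le K\sqrt\Delta$ with probability at least $1-m^{-r}$.

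Condition on the edges at $a,b$, with their degrees as in (P1). Then $\sqrt n\le|W_{ab}|\le4np$. Apply the theorem with $\Delta=4\mu$, $c_0=1$ and $r=5$. The matrix $\mathbb E\mathbf A$ is within $p$ of a matrix of rank one, and the failure probability is at most $n^{-5/2}$. A union bound gives (P5).

Assume (P1)–(P5) from now on. By (P1) and (P2):

$(*)$ For any vertices $x,x',b$, at least two vertices $y\in N(b)$ satisfy $d(x,y)\le2$ and $d(x',y)\le2$.

So $G$ is connected, and Lemma 3 applies to every rigid path. This proves one direction. For the other, suppose that there is no rigid path.

**The weights.** Put $\eta=1/n$. Call an edge *light* if it is the middle edge of a thin path. By (P4), the light edges form a matching. Define
$$w_t(x,x)=\eta^t,\qquad w_t(x,y)=\begin{cases}\eta&\text{if $xy$ is a light edge},\\1&\text{if $xy$ is any other edge},\end{cases}$$
and put $w_t(x,y)=0$ when $d(x,y)\ge2$.

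Fix $t,a,b$, and let $(X,Y)$ be as in Theorem C. Put
$$r(x)=\sum_yw_{t+1}(x,y)w_{t+2}(y,b),\qquad c(y)=\sum_xw_t(a,x)w_{t+1}(x,y).$$
Then $\rho(X,Y)$ is the second singular value of the matrix
$$M(x,y)=\sqrt{\mathbb P(y\mid x)\,\mathbb P(x\mid y)}=\sqrt{\frac{w_t(a,x)}{r(x)}}\;w_{t+1}(x,y)\;\sqrt{\frac{w_{t+2}(y,b)}{c(y)}},\tag{11}$$
whose rows and columns are the possible values of $X$ and $Y$.

If $\{x,b\}$ is not poor, including the case $x=b$, then $r(x)\ge\delta\mu-2$. All weights are at most one, so in this case $\mathbb P(y\mid x)=O(1/\mu)$. Similarly, if $\{a,y\}$ is not poor, then $c(y)\ge\delta\mu-2$ and $\mathbb P(x\mid y)=O(1/\mu)$.

Call a row $x$ *exceptional* if $x\in\{a,b\}$ or $\{x,b\}$ is poor. Call a column $y$ *exceptional* if $y\in\{a,b\}$ or $\{a,y\}$ is poor. There are at most seven of each. We call the other rows and columns *ordinary*, and estimate the blocks of $M$.

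*The ordinary block.* Its rows and columns lie in $W_{ab}$. The matrix $w_{t+1}$ differs from the adjacency matrix by a matrix of norm at most two. The two diagonal factors in (11) are $O(\mu^{-1/2})$. By (P5), this block is within $O(\mu^{-1/2})$ of a matrix of rank at most one.

*The mixed blocks.* For an exceptional row $x$,
$$\sum_{y\text{ ordinary}}M(x,y)^2\le O(1/\mu)\sum_y\mathbb P(y\mid x)=O(1/\mu).$$
The same holds for exceptional columns. Both mixed blocks therefore have norm $O(\mu^{-1/2})$.

*The exceptional block.* It has at most $49$ entries, and we claim that each is $O(\mu^{-1/2})$. This is clear unless $(a,x,y,b)$ is a lazy walk with both $\{a,y\}$ and $\{x,b\}$ poor. In that case we find a flip that multiplies the weight of the walk by $1/\eta$. One of the two conditional probabilities in (11) is then at most $\eta$, so $M(x,y)^2\le\eta\le1/\mu$.

By (P3), the walk has two or four distinct vertices. If it has two, it is of the form $(a,a,b,b)$ or $(a,x,x,a)$. Flip it to $(a,a,a,b)$ or $(a,a,x,a)$ respectively. This moves a stationary step one unit earlier in time, which multiplies the weight by $1/\eta$.

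If it has four, it is a thin path. It is induced and not rigid, so one of its marked pairs has a second common neighbour. Flip to that neighbour. By (P4), $xy$ is the only light edge meeting the path, so the weight changes from $\eta$ to $1$.

Altogether, $M$ is within $O(\mu^{-1/2})$ of a matrix of rank at most one. Hence $\rho(X,Y)=O(\mu^{-1/2})\le\frac12$, uniformly in $t,a,b$.

**Flip-connectedness.** We induct on the length $\ell$. The cases $\ell\le2$ are trivial. For $\ell=3$, the bound $\rho(X,Y)<1$ shows that the bipartite graph of possible pairs $(X,Y)$ is connected, which is the required statement.

For $\ell\ge4$, take two lazy walks $(a,x,\dots,b)$ and $(a,x',\dots,b)$, and choose $y$ by $(*)$. There are lazy walks $(a,x,\dots,y,b)$ and $(a,x',\dots,y,b)$ of length $\ell$. Three applications of the induction hypothesis connect
$$(a,x,\dots,b),\quad(a,x,\dots,y,b),\quad(a,x',\dots,y,b),\quad(a,x',\dots,b)$$
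by flips. Theorem C now shows that $G$ is rationally diagonal. ∎

### 6.3 Counting rigid paths

**The range $\mu\ge2\log n$.** Here $\theta=+\infty$. Rigid paths are thin, so by (10) their expected number is at most $n^{5/2}\exp(-1.97\mu)\to0$. By Proposition 4, $G$ is whp rationally diagonal.

In the remaining ranges $np^3\to0$. Consider a configuration with $v$ vertices, $e$ edges and $s$ marked pairs. By (9), the expected number of labelled copies in which no marked pair has an outside common neighbour is
$$(1+o(1))\,n^vp^e\exp(-s\mu).\tag{12}$$
The same asymptotic holds if we also require the copies to be induced. So (12) is an upper bound for the unions counted below, and it is asymptotically exact for disjoint unions.

**The range $1.2\log n\le\mu\le2\log n$.** Let $Z$ be the number of rigid paths, and put
$$\Lambda=\tfrac12n^4p^3e^{-2\mu}=\tfrac12(\mu/\log n)^{3/2}e^{-2\theta_n}.$$
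To estimate the $r$-th factorial moment of $Z$, build a union of $r$ distinct paths one path at a time and track the quantity (12). A path disjoint from its predecessors multiplies it by $2\Lambda$.

Suppose a path meets its predecessors and has $v'$ new vertices. Then it has $e'\ge v'$ new edges and at least $v'/2$ new marked pairs. So it multiplies (12) by at most
$$\big(np\exp(-\mu/2)\big)^{v'}p^{\,e'-v'}.$$
Since $np\exp(-\mu/2)\to0$, this factor is at most one, and it is $o(1)$ if $e'\ge1$. The first path that meets its predecessors has $e'\ge1$, as otherwise it would equal one of them. Therefore, for each fixed $r$,
$$\mathbb E\big[Z(Z-1)\cdots(Z-r+1)\big]=(1+o(1))\Lambda^r+o\Big(\sum_{1\le j<r}\Lambda^j\Big).$$

If $\theta$ is finite, the method of moments shows that $Z$ converges in distribution to a Poisson variable with mean
$$\tfrac12(5/4)^{3/2}e^{-2\theta}=\tfrac{5\sqrt5}{16}e^{-2\theta}.$$
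If $\theta=+\infty$, then $Z=0$ whp by Markov's inequality. If $\theta=-\infty$, then $Z>0$ whp by Chebyshev's inequality. In each case Proposition 4 gives the stated limit.

**The range $\mu\le1.2\log n$, with $np\to\infty$.** Here $\theta=-\infty$. Let $Z'$ count the labelled five-cycles $(a,x,y,b,x')$ in which $(a,x,y,b)$ is rigid. By Lemma 3, it suffices to show that $Z'>0$ whp.

By (12), $\mathbb EZ'\sim(np)^5e^{-2\mu}$. This tends to infinity. That is clear if $\mu\le1$, and otherwise $np\ge\sqrt n$, so the expression is at least $n^{0.1}$.

Disjoint pairs of cycles contribute $(1+o(1))(\mathbb EZ')^2$ to the second moment. Pairs sharing $j\ge1$ vertices, $f$ edges and $s\le2$ marked pairs contribute
$$O\big((\mathbb EZ')^2/\Phi\big),\qquad\text{where }\Phi=n^jp^fe^{-s\mu}.$$

If $f=5$, then $\Phi\ge(np)^5e^{-2\mu}\to\infty$. Otherwise the shared edges form a forest, so $f\le j-1$ and $\Phi\ge n(np)^{j-1}e^{-s\mu}$. If $s=0$ or $\mu\le1$, this is at least $ne^{-2}$. In the remaining case $np\ge\sqrt n$ and $j\ge2s$, so
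$$\Phi\ge n^{1+(2s-1)/2-1.2s}\ge n^{0.1}.$$

Thus $\operatorname{Var}Z'=o((\mathbb EZ')^2)$, and $Z'>0$ whp. This completes the proof of Theorem D. ∎
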